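\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Clock-state scattering lengths of all stable bosonic ytterbium isotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering length $a_{eg}$ between the clock states $^1$S$_0$ and $^3$P$_0$ has been measured for only one bosonic isotope of ytterbium, $^{174}$Yb. We determine it for the other four from published data. Bosonic pairs collide on the same molecular potential as orbitally symmetric fermionic pairs, so that measurements on the two can be joined by mass scaling. With no adjustable parameter, the $^{173}$Yb and $^{174}$Yb data give $237(15)\,a_0$ for $^{171}$Yb, where the experimental value, corrected for the effective range, is $235(4)\,a_0$. The three isotopes together yield $a_{eg}=-76(10)$, $14.4(2.5)$, $58.8(0.9)$ and $139.9(1.5)\,a_0$ for $^{168}$Yb, $^{170}$Yb, $^{172}$Yb and $^{176}$Yb. The potential holds $149(2)$ vibrational levels. We also remove a bias from the $^{174}$Yb value, which becomes $95.05(0.15)\,a_0$.
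\end{abstract}

\section{Introduction}

Atoms with two valence electrons link frequency metrology with the physics of quantum gases. Their ground state $g={}^1$S$_0$ and metastable state $e={}^3$P$_0$ define the transition used in optical lattice clocks \cite{ludlow}, and also serve as two orbitals in quantum simulators \cite{gorkshov}. Ytterbium offers a wide choice of isotopes: two fermions and five spinless bosons. The clock transitions of the bosons are compared with one another in searches for new forces \cite{ono22}.

In these applications the $s$-wave scattering length $a_{eg}$ sets the interorbital interaction, and its difference from the ground-state value $a_{gg}$ sets the collisional shift of a weakly excited bosonic clock. For $^{174}$Yb, Franchi \etal\ \cite{franchi} measured $a_{eg}-a_{gg}=-10.19(0.13)\,a_0$, where $a_0$ is the Bohr radius, and deduced $a_{eg}=94.7(1.6)\,a_0$. Bouganne \etal\ \cite{bouganne} found $86(11)\,a_0$. Using a better value of $a_{gg}$ \cite{bork17}, Borkowski \cite{bork18} refined the first result to $94.84(0.14)\,a_0$, assigned it to the $0_u^-$ potential, and calculated the last bound levels of $^{174}$Yb$_2$. The fermions have been studied separately \cite{hofer,ono19,bettermann,abeln}. To our knowledge, no value of $a_{eg}$ is available for the other four bosons.

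In the ground state, the corresponding gap was closed by Kitagawa \etal\ \cite{kitagawa}, who used one potential for all isotopes and varied only the mass. The same was done near the $^1$S$_0+{}^3$P$_1$ threshold \cite{bork09}. This method, whose analytical form is due to Gribakin and Flambaum \cite{gf}, needs data for at least two masses. It therefore cannot start from the $^{174}$Yb result alone.

In this work we take the missing masses from the fermionic experiments. Two isotopes fix the scaling law and a third tests it. We obtain $a_{eg}$ for every stable boson, with uncertainties that for $^{172}$Yb and $^{176}$Yb are no larger than the one originally quoted for $^{174}$Yb. We report no new measurement. The results rest on the single-channel description of section \ref{sec:setup}, whose corrections we estimate and include in the errors.

\section{Theoretical setup}
\label{sec:setup}

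We use atomic units unless stated otherwise. The atomic mass is $m$ and the reduced mass is $m/2$. For the $e$--$g$ dispersion coefficient we take $C_6=2561(95)$ \cite{porsev}.

\subsection{A common potential for bosons and fermions}

Both clock states have zero electronic angular momentum. Only two electronic states of the pair therefore reach the $e$--$g$ threshold, $|eg^\pm\rangle=(|eg\rangle\pm|ge\rangle)/\sqrt2$. Inversion of the electrons through the midpoint of the molecule exchanges the two atomic states and multiplies by their parities, whose product is $-1$. Hence $|eg^+\rangle$ is the ungerade state $0_u^-$ and $|eg^-\rangle$ is the gerade state $0_g^-$, for every isotope.

In an $s$ wave, two spinless bosons must be in $|eg^+\rangle$. Two fermions with an antisymmetric nuclear-spin state must also be in $|eg^+\rangle$. The bosonic $a_{eg}$ and the fermionic $a_{eg}^+$ are thus scattering lengths of the same Born--Oppenheimer potential $V(r)$. We denote both by $a$.

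We assume that the motion on this potential is adiabatic. The next $0_u^-$ curve dissociates to $^1$S$_0+{}^3$P$_2$, which lies $\Delta\simeq0.011$ higher. Where the interaction is comparable with $\Delta$, the relative velocity is $v\simeq2\sqrt{\Delta/m}\simeq4\times10^{-4}$, so the adiabaticity parameter $\Delta a_0/v$ is about 30. Closed-channel resonances should then be very narrow, and we assume that none falls accidentally at threshold.

\subsection{Mass dependence of the scattering phase}

Let $\beta=(mC_6)^{1/4}$, with $C_6$ at its central value. We define a phase $\theta$, modulo $\pi$, by
\begin{equation}
a=\bar a\,(1-\tan\theta),\qquad
\bar a=\frac{\Gamma(3/4)}{2\sqrt2\,\Gamma(5/4)}\,\beta=0.477989\,\beta .
\label{eq:theta}
\end{equation}
Write $V=V_0(1+\delta_{\rm ret})$, where $\delta_{\rm ret}$ describes retardation and $V_0$ has a single zero $r_0$ and the tail $-C_6/r^6-C_8/r^8-\dots$. The leading result of Ref.~\cite{gf} is $\theta=\Phi-\pi/8$, with
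\begin{equation}
\Phi=\sqrt m\int_{r_0}^\infty\sqrt{-V_0}\,\rmd r .
\end{equation}
Extrapolation in mass amplifies small errors, so we also need the form of the corrections.

The zero-energy radial equation is $u''=mVu$. For $r>r_0$ we make the Liouville transformation \cite{olver}
\begin{equation}
\frac{\sqrt{C_6}}{2\rho^2}=\int_r^\infty\sqrt{-V_0}\,\rmd r',\qquad
w(\rho)=\left(\frac{\rmd\rho}{\rmd r}\right)^{1/2}u(r),
\end{equation}
which does not depend on the mass. It gives exactly
\begin{equation}
w''+\frac{\beta^4}{\rho^6}(1+\delta)\,w=0,\qquad
\delta=\delta_{\rm ret}+\frac{\rho^6}{2\beta^4}\{r;\rho\},
\label{eq:w}
\end{equation}
where $\{r;\rho\}$ is the Schwarzian derivative. At large distance $r=\rho+C_8/(8C_6\rho)+\dots$, so $w$ and $u$ have the same scattering length.

Put $x=\beta^2/(2\rho^2)$, and let $H=J_{1/4}+\rmi Y_{1/4}$ be the Hankel function. For $\delta=0$ the solutions of (\ref{eq:w}) are multiples of
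\begin{equation}
w_\vartheta=-\frac{\sqrt{\pi\rho}}{2}\,{\rm Im}\left[\rme^{-\rmi\vartheta}H(x)\right].
\end{equation}
Since $Y_{1/4}=J_{1/4}-\sqrt2J_{-1/4}$, the small-$x$ expansion shows that $w_\vartheta$ has scattering length $\bar a(1-\tan\vartheta)$. For large $x$ one has $w_\vartheta\simeq\rho^{3/2}\beta^{-1}\sin(\vartheta+3\pi/8-x)$.

For $\delta\ne0$, variation of constants gives the phase equation \cite{calogero}
\begin{equation}
\frac{\rmd\vartheta}{\rmd\rho}=\delta\,\frac{\beta^4}{\rho^6}\,w_\vartheta^2,\qquad \vartheta(\infty)=\theta .
\label{eq:phase}
\end{equation}
We start at a fixed radius inside the well, where $x=x_1\gg1$. There the regular solution has the WKB phase $\Phi-x+\pi/4+c/\sqrt m+O(1/m)$, with a constant $c$ \cite{olver}. Integrating (\ref{eq:phase}) to first order in $\delta$ we find
\begin{equation}
\theta=\Phi-\frac\pi8+\frac{c}{\sqrt m}
+\frac\pi4\int_0^{x_1}x\,\delta\left[|H|^2-{\rm Re}\left(\rme^{-2\rmi\theta}H^2\right)\right]\rmd x .
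\label{eq:first}
\end{equation}
Only the last term in the bracket oscillates with the mass. For the isotope of mass number $A$ we can therefore write
\begin{equation}
\theta_A=\Theta(m_A)+p\cos\left(2\theta_A+\frac\pi4\right)+q\sin\left(2\theta_A+\frac\pi4\right)+\zeta_A ,
\label{eq:law}
\end{equation}
where $\Theta$ is smooth and
\begin{equation}
\sqrt{p^2+q^2}=\frac\pi4\left|\int_0^{x_1}x\,\delta\,H^2\,\rmd x\right| .
\label{eq:pq}
\end{equation}
The small amplitudes $p$ and $q$ change by only a few per cent along the isotope chain, and we take them to be constant. We have added a term $\zeta_A$ for nuclear effects that are not smooth in the mass.

\subsection{Size of the corrections}
\label{sec:size}

{\it Curvature of $\Theta$.} The leading part of $\Theta$ is linear in $\sqrt m$. Below we replace $\Theta$ by its linear interpolant through $A=173$ and $174$. For a term proportional to $1/\sqrt m$, the relative error of this replacement is
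\[
\left|\left(1-\sqrt{m/m_{173}}\right)\left(1-\sqrt{m/m_{174}}\right)\right|<2.6\times10^{-4}
\]
for all stable isotopes. The other smooth terms, including mass-dependent corrections to the Born--Oppenheimer approximation, vary as low powers of $m$ and are suppressed similarly. Even a term of one radian would leave an error of order $0.015^\circ$, which we neglect.

{\it Uncertainty of $C_6$.} A relative change $\epsilon$ of $C_6$ rescales $\bar a$ by $1+\epsilon/4$. By (\ref{eq:theta}), this is equivalent to a phase change
\[
-\frac\epsilon4\cos^2\theta\,(1-\tan\theta)=-\frac\epsilon8-\frac{\sqrt2\,\epsilon}{8}\cos\left(2\theta+\frac\pi4\right).
\]
With $\epsilon=95/2561$ it contributes $0.38^\circ$ to the uncertainty of $p$.

{\it Shape of the tail.} Rotating the contour to the imaginary axis and using $\int_0^\infty K_{1/4}^2\,\rmd y=\sqrt2\pi^2/4$ gives $\int_0^\infty H^2\rmd x=-1-\rmi$. By (\ref{eq:pq}), a term $\delta=\delta_0/x$ thus has amplitude $\sqrt2\pi|\delta_0|/4$. With $\beta\simeq169$, we estimate three contributions.
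\begin{itemize}
\item The Schwarzian term has $\delta_0=-3C_8/(16C_6\beta^2)$. Taking $C_8\simeq3\times10^5$, as for the neighbouring $^3$P$_1$ threshold \cite{porsev}, gives $0.05^\circ$.
\item For the valence electrons, the Casimir--Polder formula \cite{casimir} with one oscillator per atom gives $\delta_{\rm ret}\simeq-\alpha^2\omega_g\omega_er^2/3$, where $\alpha$ is the fine-structure constant. The polarizabilities and dispersion coefficients of Ref.~\cite{porsev} correspond to $\omega_g\simeq0.13$ and $\omega_e\simeq0.06$. Then $\delta_0=-\alpha^2\omega_g\omega_e\beta^2/6$, which gives $0.13^\circ$.
\item Frequencies above $1/(\alpha\beta)\simeq0.8$ are already strongly retarded at $r\sim\beta$. A core polarizability of about 7, acting over a frequency interval of order one, contributes roughly 50 to $C_6$, or 2\%. Removing this part entirely gives $0.2^\circ$.
\end{itemize}
The linear sum is about $0.4^\circ$. We apply no correction for these terms. Instead we assign $0.3^\circ$ to each of $p$ and $q$, which corresponds to an r.m.s.\ amplitude of $0.42^\circ$.

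{\it Nuclear effects.} A short-range energy shift $h\nu$ changes the phase by about $2\pi\nu\tau$, where $\tau$ is the transit time of the chemical region. For a region of radius $r=12$, the $C_6$ potential gives $\tau=r^4\sqrt{m/C_6}/8$, or 0.7~ps. The isotope shifts of the clock line depart from linearity in mass by less than 0.3~GHz \cite{ono22}. If bonding changes the electron density at the nucleus as much as the clock excitation does, the irregular phase is below $0.08^\circ$.

Hyperfine shifts in the fermions vanish in first order. The magnetic term has no expectation value in a $0^-$ state, and the quadrupole term averages to zero in an $s$ wave. In second order, couplings of 10~GHz across gaps of several THz give less than $0.01^\circ$.

We thus adopt the independent standard uncertainties
\begin{equation}
\sigma_p=0.48^\circ,\qquad\sigma_q=0.30^\circ,\qquad\sigma_\zeta=0.10^\circ,
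\label{eq:priors}
\end{equation}
about zero central values. Apart from the published error of $C_6$, these are estimates of systematic effects and not rigorous bounds.

\section{Experimental input and determination of the scattering lengths}

\subsection{The $e$--$g$ scattering length of $^{174}$Yb}

In Ref.~\cite{franchi} the line shifts were converted to scattering lengths with the first-order Hubbard energy $U_1$, which is proportional to $a$ and to a Wannier integral. At the precision of that experiment the next orders matter.

Let the lattice have wavenumber $k_L$ and depth $s$ in recoil units. Put $\eta=s^{-1/2}$, and let $\omega$ and $\ell=\sqrt\eta/k_L=2284\,s^{-1/4}a_0$ be the harmonic frequency and length of a site. In a harmonic well the interaction energy is \cite{busch,johnson}
\begin{equation}
\frac{U}{\hbar\omega}=\xi_0+b_0\xi_0^2-0.770\,\xi_0^3+\frac34\sqrt{\frac2\pi}\,\frac{r_{\rm e}a^2}{\ell^3}+\dots,
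\label{eq:harm}
\end{equation}
with $\xi_0=\sqrt{2/\pi}\,a/\ell$ and $b_0=1-\ln2$. For a van der Waals tail the effective range $r_{\rm e}$ obeys \cite{gao98,fgh}
\begin{equation}
r_{\rm e}a^2=2.918\,\bar a\left[(a-\bar a)^2+\bar a^2\right].
\label{eq:re}
\end{equation}

We treat the anharmonicity as a perturbation, following the approach of Ref.~\cite{mentink}. In oscillator units it adds $-\eta z^4/6$ for each Cartesian coordinate $z$ of each atom. Let $y=|{\bf r}_1-{\bf r}_2|/\sqrt2$. Averaging over the centre of mass and over directions leaves $-(\eta/12)(3y^2+3y^4/5)$, up to a constant.

For a zero-range state of relative energy $E$, the required moments are
\begin{equation}
\langle y^2\rangle=E+\frac a2\frac{\partial E}{\partial a},\qquad
\langle y^4\rangle=\frac32E\langle y^2\rangle+\frac38 .
\end{equation}
The first is the Hellmann--Feynman theorem for $\omega$. For the second, note that the radial density $n$ obeys $n'''+4Qn'+2Q'n=0$ with $Q=2E-y^2$. Multiplying by $y^3$ and integrating by parts gives the result, with no boundary terms.

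Inserting $E=3/2+\xi_0+b_0\xi_0^2$, we find that $U/\hbar\omega$ changes by
\[
-\frac{21}{32}\,\eta\,\xi_0-\frac{67b_0+9}{80}\,\eta\,\xi_0^2 .
\]
The first term is already contained in the Wannier integral. In terms of $\xi=U_1/\hbar\omega\simeq\xi_0(1-21\eta/32)$, the zero-range energy is therefore
\begin{equation}
\frac U{\hbar\omega}\simeq\xi+b\,\xi^2-0.770\,\xi^3,\qquad b=b_0+\frac{38b_0-9}{80}\,\eta .
\label{eq:U}
\end{equation}
The quantity fitted in Ref.~\cite{franchi} is then
\begin{equation}
F\,(a_{eg}-a_{gg})+R=-10.19(0.13)\,a_0 .
\label{eq:fit}
\end{equation}
Here $F=1+2b\xi-2.31\xi^2$ is evaluated at the mean scattering length $100\,a_0$, and $R=3[(r_{\rm e}a^2)_{eg}-(r_{\rm e}a^2)_{gg}]/(4\ell^2)$.

For the ground state we use $a_{gg}=105.03(0.01)\,a_0$ and $C_6^{gg}=1937$ \cite{bork17}. Equation (\ref{eq:re}) gives $r_{\rm e}a^2=1.438\times10^6$ for $gg$ and $1.581\times10^6$ for $eg$. The experiment covered depths from $s=15$ to $s=40$, and we obtain:
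\begin{center}
\begin{tabular}{ccccc}
$s$&$\xi$&$F$&$R/a_0$&$(a_{eg}-a_{gg})/a_0$\\
\hline
15&0.0571&1.0285&0.080&$-9.985$\\
25&0.0679&1.0319&0.103&$-9.975$\\
40&0.0788&1.0348&0.130&$-9.973$
\end{tabular}
\end{center}
The result hardly depends on $s$, so the weights of the original fit are not needed.

The error of $C_6$ contributes $0.03\,a_0$. The omitted terms of $F$ are of order $\eta^2\xi$, $\eta\xi^2$ and $\xi^3$. We allow $0.07\,a_0$, a third of the whole correction, for these and for higher range terms. Keeping the experimental error as published, we find
\begin{equation}
a_{eg}-a_{gg}=-9.98(0.15)\,a_0,\qquad a_{eg}=95.05(0.15)\,a_0 .
\label{eq:174}
\end{equation}
The shift of $0.21\,a_0$ exceeds the error quoted in Ref.~\cite{bork18}.

\subsection{The scaling law from $^{173}$Yb and $^{174}$Yb}

For $^{173}$Yb, H\"ofer \etal\ \cite{hofer} obtained $a_{eg}^+=1878\,a_0$ with the effective range included. Their fit error is $37\,a_0$, but they expect a model error at least as large and illustrate a variation of $\pm10\%$. We take the full 10\% as a standard uncertainty. Because $a$ is close to a pole, the phase is still precise. Equation (\ref{eq:theta}) gives
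\begin{equation}
\theta_{173}=-87.43(0.27)^\circ,\qquad\theta_{174}=-10.09(0.10)^\circ .
\end{equation}

The phase advance between the two isotopes is $\Delta\theta=77.34^\circ+180^\circ k$, with $k$ an integer. Since $\Phi\propto\sqrt m$,
\begin{equation}
\Phi_{174}\simeq\frac{\Delta\theta}{1-\sqrt{m_{173}/m_{174}}}=(149.2+347.2\,k)\,\pi .
\end{equation}
Negative $k$ is impossible.

To exclude $k\ge1$, note that the $0_u^-$ curve lies above the electronic ground state. Its depth is thus less than the clock energy, 17288~cm$^{-1}$, plus the ground-state well depth, about 740~cm$^{-1}$ \cite{bork17}. This sum is below $D=0.0825$. We make the generous assumptions $r_0\ge4$ and $-V_0\le10\,C_6/r^6$. With $r_*=(10C_6/D)^{1/6}=8.23$, they imply
\[
\Phi_{174}\le\sqrt{mD}\,\left(3r_*/2-4\right)\simeq430\,\pi ,
\]
whereas $k=1$ requires $496\,\pi$. Hence $k=0$.

The total uncertainty of the smooth phase advance, including (\ref{eq:priors}), is $0.9^\circ$. The number of vibrational levels is the integer part of $\Phi/\pi+3/8$ \cite{fgh}, which gives $149(2)$ for $^{174}$Yb$_2$.

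We now eliminate $\Theta$ from (\ref{eq:law}). Define
\begin{equation}
t_A=\frac{\sqrt{m_{174}}-\sqrt{m_A}}{\sqrt{m_{174}}-\sqrt{m_{173}}} .
\end{equation}
Then, modulo $180^\circ$,
\begin{equation}
\fl\theta_A=(1-t_A)(\theta_{174}-\zeta_{174})+t_A(\theta_{173}-\zeta_{173})+pX_A+qY_A+\zeta_A .
\label{eq:extra}
\end{equation}
Here $X_A=f_A-(1-t_A)f_{174}-t_Af_{173}$ with $f_A=\cos(2\theta_A+\pi/4)$, and $Y_A$ is the same expression with sines. The central values are $\theta_A=-10.09^\circ-77.34^\circ\,t_A$. Their covariance is
\begin{equation}
\fl\Sigma_{AB}=(1-t_A)(1-t_B)\sigma_{174}^2+t_At_B\sigma_{173}^2+X_AX_B\sigma_p^2+Y_AY_B\sigma_q^2+\delta_{AB}\sigma_\zeta^2 ,
\label{eq:cov}
\end{equation}
where $\sigma_{174}=0.144^\circ$ and $\sigma_{173}=0.286^\circ$ include $\sigma_\zeta$. Table \ref{tab:two} lists the results.

\begin{table}
\caption{\label{tab:two}Scaling from $^{173}$Yb and $^{174}$Yb alone. Masses are in u, lengths in $a_0$, phases in degrees and covariances in square degrees.}
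\footnotesize
\begin{tabular}{@{}lrrrrrrrrr}
\br
$A$&$m_A$&$t_A$&$\bar a$&$\theta_A$&$X_A$&$Y_A$&$\Sigma_{AA}$&$\Sigma_{A,171}$&$a$\\
\mr
168&167.933889&6.0451&79.982&62.38&7.470&6.935&20.71&9.79&$-73(30)$\\
170&169.934767&4.0190&80.220&39.08&4.770&5.189&9.19&6.43&$15(7)$\\
171&170.936332&3.0093&80.338&$-62.83$&3.915&2.167&4.79&4.79&$237(15)$\\
172&171.936387&2.0041&80.455&14.91&2.458&2.925&2.52&3.32&$59.0(2.4)$\\
173&172.938216&1&80.572&$-87.43$&&&&&input\\
174&173.938868&0&80.688&$-10.09$&&&&&input\\
176&175.942575&$-1.9938$&80.919&$-35.89$&$-3.103$&$-3.237$&3.68&$-4.05$&$139(4)$\\
\br
\end{tabular}
\end{table}

\subsection{Test on $^{171}$Yb}

No scattering data for $^{171}$Yb entered table \ref{tab:two}. Bettermann \etal\ \cite{bettermann} measured $a_{eg}^+=240(4)\,a_0$ and $a_{eg}^-=389(4)\,a_0$ at $s\simeq30$, using energy-independent scattering lengths. Their primary results are the differences $242.7(0.1)\,a_0$ and $392.2(0.2)\,a_0$ from $a_{gg}=-2.8(3.6)\,a_0$.

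To compare with a zero-energy prediction we use the standard relation \cite{bolda}
\[
\frac1{a_{\rm eff}}=\frac1a-\frac{r_{\rm e}\kappa^2}{2},\qquad \kappa^2\ell^2=\frac32+\frac U{\hbar\omega},
\]
together with (\ref{eq:re}). For the $gg$ pair it gives $a_{\rm eff}=-0.8\,a_0$. The effective $e$--$g$ lengths are then $241.9\,a_0$ and $391.4\,a_0$, with $\kappa^2\ell^2=1.70$ and $1.83$ and with $r_{\rm e}=129\,a_0$ and $155\,a_0$. The zero-energy values are
\begin{equation}
a_{eg}^+=235(4)\,a_0,\qquad a_{eg}^-=370(4)\,a_0 .
\label{eq:171}
\end{equation}

The first agrees with the prediction $237(15)\,a_0$. In terms of phases, the measurement gives $-62.60(0.60)^\circ$ and the prediction is $-62.83(2.19)^\circ$. An unrelated phase, uniform over $180^\circ$, would fall within one combined standard deviation with a probability of 2.5\%.

The second value in (\ref{eq:171}) allows a check of the lattice calibration and of the range correction. The same experiment measured a binding energy $E_b=h\times292.1(0.2)$~kHz for the least-bound dimer, which belongs to the channel with the larger scattering length. Gao's expansion \cite{gao04},
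\[
E_b=\frac{\hbar^2}{m(a-\bar a)^2}\left[1+0.918\frac{\bar a}{a-\bar a}-0.947\frac{\bar a^2}{(a-\bar a)^2}+\dots\right],
\]
converts it to $a_{eg}^-\simeq372\,a_0$, in agreement with (\ref{eq:171}).

Two other experiments report lower values of $(a_{eg}^+,a_{eg}^-)$: $225(13)$ and $355(6)\,a_0$ in Ref.~\cite{ono19}, and $203(5)$ and $308(6)\,a_0$ in Ref.~\cite{abeln}. The first $a_{eg}^+$ agrees with our prediction. The second differs from it by 2.5 standard deviations in phase, but the accompanying $a_{eg}^-$ is incompatible with the measured $E_b$. We use Ref.~\cite{bettermann} because it best passes the binding-energy check, which does not involve mass scaling.

\subsection{The $e$--$g$ scattering lengths of the other bosons}

We now include $^{171}$Yb as a third input. Its residual is $0.24^\circ$, with variance $4.79+0.60^2=5.15$ square degrees. With all angles in degrees, linear least squares gives
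\begin{equation}
\theta_A\to\theta_A+0.24\,\frac{\Sigma_{A,171}}{5.15},\qquad
\Sigma_{AA}\to\Sigma_{AA}-\frac{\Sigma_{A,171}^2}{5.15}.
\end{equation}
For $A=168$, 170, 172 and 176 the phases become $62.83(1.45)^\circ$, $39.37(1.07)^\circ$, $15.06(0.61)^\circ$ and $-36.08(0.71)^\circ$. Equation (\ref{eq:theta}) converts them to the scattering lengths of table \ref{tab:final}, our main result. The central values have barely moved from those of table \ref{tab:two}, which do not depend on any choice among the $^{171}$Yb experiments.

\begin{table}
\caption{\label{tab:final}Scattering lengths of the stable bosonic isotopes, in units of $a_0$, with standard uncertainties. The $a_{gg}$ values are from Ref.~\cite{kitagawa}, except that of $^{174}$Yb \cite{bork17}.}
\begin{indented}
\item[]\begin{tabular}{@{}lllll}
\br
Isotope&$a_{gg}$&$a_{eg}$&$a_{eg}-a_{gg}$&Origin of $a_{eg}$\\
\mr
$^{168}$Yb&$+252(3)$&$-76(10)$&$-328(10)$&Mass scaling\\
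$^{170}$Yb&$+64(2)$&$+14.4(2.5)$&$-50(3)$&Mass scaling\\
$^{172}$Yb&$-599(64)$&$+58.8(0.9)$&$+658(64)$&Mass scaling\\
$^{174}$Yb&$+105.03(0.01)$&$+95.05(0.15)$&$-9.98(0.15)$&Ref.~\cite{franchi}, corrected\\
$^{176}$Yb&$-24(4)$&$+139.9(1.5)$&$+164(4)$&Mass scaling\\
\br
\end{tabular}
\end{indented}
\end{table}

\section{Role of inelastic collisions}

\subsection{Inelastic $e$--$g$ collisions}

We have taken $\theta$ to be real. For the bosons this follows from an elementary selection rule. An $e$--$g$ pair in an $s$ wave has odd total parity. The only lower channel is $g$--$g$, where identical spinless bosons have even partial waves and hence even parity. A uniform static magnetic field conserves parity. Nonradiative quenching is therefore forbidden for all five isotopes, even in the field used to induce the clock transition. This agrees with the absence of $e$--$g$ loss in Refs.~\cite{franchi,bouganne}. For $^{171}$Yb the measured loss coefficient is below $3\times10^{-16}$~cm$^3$/s \cite{bettermann}, far too small to affect the phase.

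\subsection{Inelastic $e$--$e$ collisions}

The method does not extend to $a_{ee}$, because an $e$--$e$ pair has several open channels and decays rapidly. In $^{174}$Yb the on-site decay rate is $\gamma_{ee}=9300(100)$~s$^{-1}$ at $s\simeq25$ \cite{bouganne}. This implies a two-photon linewidth $\gamma_{ee}/4\pi\simeq0.74$~kHz in laser frequency, larger than the 160~Hz offset from which $a_{ee}$ was inferred in Ref.~\cite{franchi}. An independent measurement of $a_{ee}$ would therefore be useful. None of our results depends on it.

\section{Conclusions}

The clock-state scattering lengths of $^{171}$Yb, $^{173}$Yb and $^{174}$Yb in the orbitally symmetric channel are described by one molecular potential with $149(2)$ vibrational levels. This extends the determination of $a_{eg}$ from one bosonic isotope to all five, without a model for the shape of the inner well.

The near equality of $a_{eg}$ and $a_{gg}$ turns out to be peculiar to $^{174}$Yb. At equal density and weak excitation, its collisional clock shift is about five times smaller than that of the next best boson, $^{170}$Yb. The other isotopes offer different regimes. The $e$--$g$ interaction is attractive in $^{168}$Yb and weak in $^{170}$Yb. In $^{172}$Yb and $^{176}$Yb, exciting one atom of a pair turns an attractive interaction into a repulsive one.

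These values can be tested with the existing spectroscopic technique. At $s=30$, equation (\ref{eq:U}) places the line of doubly occupied sites about 0.8~kHz below the single-atom line in $^{170}$Yb, and about 2.6~kHz above it in $^{176}$Yb. Either measurement would also constrain $p$ and $q$, and with them the long-range part of the potential.

\end{document}
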